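\documentclass[12pt]{article}
\usepackage[left=1.25in, right=1.25in]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\St}{\mathbb{S}}

\begin{document}

\title{A short proof of Young's inequality for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Young inequality of Liu, Wang and Wu for locally compact quantum groups. It follows from three elementary estimates in $L^1$ and $L^2$ and the three lines theorem, without the Hausdorff-Young inequality. The same argument covers all exponents when the scaling group is trivial.
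\end{abstract}

\section{INTRODUCTION}

Young's inequality for convolution dates from 1912 \cite{Young}. On a locally compact group with left Haar measure and modular function $\delta_0$, it takes the form \cite{KlRu}
$$\|f*g\delta_0^{1/p'}\|_r\leq \|f\|_p\|g\|_q,\qquad 1+\frac1r=\frac1p+\frac1q,$$
where $p'$ is the exponent conjugate to $p$. The admissible exponents form a triangle, and a textbook proof checks the three vertices and interpolates.

The inequality has since been carried over to quantum symmetries. Jiang, Liu and Wu \cite{JLW} obtained it for subfactors. For the locally compact quantum groups of Kustermans and Vaes \cite{KV,KV03}, Cooney \cite{Cooney} and Caspers \cite{Cas} established the Hausdorff-Young inequality. Liu, Wang and Wu \cite[Theorem 3.4]{LWW} then proved the following result, in which a one-parameter group $\rho$ takes the place of the modular function. The notation is explained in Section 2.

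\begin{main}[Theorem \ref{young}]\label{mainone}
Let $\G$ be a locally compact quantum group, and let $1\leq p,q,r\leq 2$ satisfy $1+\frac1r=\frac1p+\frac1q$. For all $x\in L^p(\G)$ and $y\in L^q(\G)$,
$$\|x*\rho_{-i/p'}(y)\|_r\leq\|x\|_p\|y\|_q.$$
\end{main}

The main step of their proof is the case $r=2$. There they pass to Hilsum's spatial $L^p$ spaces over the dual quantum group, commute a power of a spatial derivative with a Fourier transform, apply the noncommutative H\"older inequality, and apply the Hausdorff-Young inequality twice. Stein's interpolation theorem then gives the other cases.

In this paper we replace all of these steps by an argument that uses only the description of $L^p(\G)$ as an interpolation space. At the vertices $(p,q,r)=(1,1,1)$, $(1,2,2)$, $(2,1,2)$ the inequality takes one line each. For the other exponents we write $x$ and $y$ as values of analytic functions $f$ and $g$ on the strip and consider the single function
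$$F(z,w)=f(z)*\rho_{-iz/2}(g(w)).$$
The three lines theorem bounds $\|F\|_2$ where $\operatorname{Re}(z+w)=1$. The restriction of $F$ to a complex line through the origin is then a competitor in the definition of the $L^r$ norm, and this gives the inequality.

With $L^\infty$ in place of $L^2$, the same argument proves the second main result of \cite{LWW}.

\begin{main}[Theorem \ref{youngtriv}]\label{maintwo}
If the scaling group of $\G$ is trivial, then the inequality above holds for all $1\leq p,q,r\leq\infty$ with $1+\frac1r=\frac1p+\frac1q$.
\end{main}

In \cite[Theorem 3.13]{LWW} this is proved when the two Haar weights agree or the left one is a trace.\footnote{The relation between the exponents is misprinted there as $\frac1p+\frac1q=\frac1r$. Our numbering of \cite{LWW} follows the arXiv version.} We need neither assumption. Wu and Yang \cite{WY} have recently extended the convolution of \cite{LWW} to the full range of exponents on general quantum groups, so we claim no priority for this extra generality. Our contribution is the proof.

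The tools are classical. Restricting a function of several variables to complex lines is Thorin's device \cite{Thorin}, and Lemma \ref{triangle} is a three-vertex version of Calder\'on's bilinear interpolation \cite{Cal} with an analytic parameter as in Stein \cite{Stein}. Interpolation from endpoint estimates is used in \cite{JLW}, in \cite{LWW} for trivial scaling groups, and in \cite{STTZ} for quantum tori. The identity behind our third vertex is due to Kustermans and Vaes \cite[Proposition 8.11]{KV}; in \cite{LWW} it is quoted as motivation for the case $r=2$. The passage from the edge $r=2$ to the vertex $(1,1,1)$ follows the same path through the triangle as in \cite{LWW}.

Section 2 fixes the notation and states the background results. Section 3 contains the proof of Main \ref{mainone}. Section 4, on which Section 3 does not depend, treats trivial scaling groups.

\section{PRELIMINARIES}

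Let $\G=(\M,\Delta,\varphi,\psi)$ be a locally compact quantum group with left and right Haar weights $\varphi$ and $\psi$. We write $\tau$ for its scaling group, $R$ for its unitary antipode and $\delta$ for its modular element. Let $(\cH,\Lambda)$ be the GNS construction of $\varphi$, with domain $\mathfrak N_\varphi$, and let $W$ be the multiplicative unitary. Inner products are linear in the first variable.

The predual $\M_*$ is a Banach algebra under $\omega*\theta=(\omega\otimes\theta)\Delta$. The map $\lambda(\omega)=(\omega\otimes\iota)(W)$ is a contractive homomorphism from $\M_*$ to the dual von Neumann algebra $\hat\M$. Let $\I$ be the set of $\omega\in\M_*$ for which there is a vector $\xi(\omega)\in\cH$ with
$$\omega(x^*)=\langle\xi(\omega),\Lambda(x)\rangle,\qquad x\in\mathfrak N_\varphi.$$
It is a Banach space under the maximum of the norms $\|\omega\|_1=\|\omega\|$ and $\|\omega\|_2=\|\xi(\omega)\|$. The formula
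$$\rho_t(\omega)(x)=\omega(\delta^{-it}\tau_{-t}(x))$$
defines a strongly continuous group of isometries of $\M_*$. We denote its analytic extension by $\rho_z$, and we call $\theta$ \emph{entire} if $\theta\in\D(\rho_z)$ for all $z\in\mathbb C$.

We use the following facts from the construction of the dual Haar weight \cite[Section 8]{KV}. Here $\hat\Lambda$, $\hat\sigma$, $\hat\nabla$ and $\hat J$ are its GNS map and modular data. The space $\I$ is a $\rho$-invariant left ideal of $\M_*$, and
\begin{equation}\label{dual}
\hat\Lambda(\lambda(\omega))=\xi(\omega)\quad(\omega\in\I),\qquad
\hat\sigma_t(\lambda(\omega))=\lambda(\rho_t(\omega))\quad(\omega\in\M_*).
\end{equation}
In particular $\xi(\rho_t(\omega))=\hat\nabla^{it}\xi(\omega)$, so $\rho$ is strongly continuous on $\I$ and preserves both norms. As for any normal semifinite faithful weight \cite[Chapter VIII]{Tak},
\begin{equation}\label{tomita}
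\hat\Lambda(ab)=a\hat\Lambda(b),\qquad \hat\Lambda(ab)=\hat J\hat\sigma_{i/2}(b)^*\hat J\hat\Lambda(a).
\end{equation}
The first identity holds for $a\in\hat\M$ and $b\in\D(\hat\Lambda)$, and the second for $a\in\D(\hat\Lambda)$ and $b\in\D(\hat\sigma_{i/2})$.

Entire elements are produced by the usual Gaussian averages
\begin{equation}\label{gauss}
G_n\theta=\frac n{\sqrt\pi}\int e^{-n^2t^2}\rho_t(\theta)\,dt,\qquad
\rho_z(G_n\theta)=\frac n{\sqrt\pi}\int e^{-n^2(t-z)^2}\rho_t(\theta)\,dt.
\end{equation}
The maps $G_n$ are contractive for $\|\cdot\|_1$ and $\|\cdot\|_2$, and they tend strongly to the identity on $\M_*$ and on $\I$. We have $\rho_z(G_n\theta)=G_n\rho_z(\theta)$ for $\theta\in\D(\rho_z)$. For $\theta\in\I$, the function $z\mapsto\rho_z(G_n\theta)$ is holomorphic with values in $\I$ and is bounded on horizontal strips.

Our $L^p$ spaces are those of \cite{LWW}, and the facts in this paragraph are in \cite{Izumi} and \cite[Sections 2 and 3]{Cas}. Let $\cL$ be the set of $y\in\mathfrak N_\varphi$ such that $\Lambda(y)=\xi(\omega)$ for some $\omega\in\I$. This $\omega$ is denoted by $y\varphi$, and we identify it with $y$. Give $\mathcal R=\{y^*:y\in\cL\}$ the norm $\max\{\|y\|,\|y\varphi\|\}$. The spaces $\M_*$, $\cH$ and $\M$ embed in the dual of $\mathcal R$, where $\omega\in\M_*$, $v\in\cH$ and $x\in\M$ act by
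\begin{equation}\label{embed}
y^*\mapsto\omega(y^*),\qquad y^*\mapsto\langle v,\Lambda(y)\rangle,\qquad y^*\mapsto\overline{(y\varphi)(x^*)}.
\end{equation}
Then $\M_*\cap\M=\cL$ and $\M_*\cap\cH=\I$. By definition $L^1(\G)=\M_*$, $L^\infty(\G)=\M$, and $L^p(\G)$ is the complex interpolation space $(\M_*,\M)_{[1/p']}$ for $1<p<\infty$. These last spaces are reflexive, and
\begin{equation}\label{Lp}
L^p(\G)=(\M_*,\cH)_{[2/p']},\qquad 1\leq p\leq2,
\end{equation}
with equal norms. The space $\cL$ is dense in $L^p(\G)$ for $p<\infty$, and hence so is $\I$ for $p\leq 2$.

For $r>1$ the closed balls of $L^r(\G)$ are weakly compact (weak$^*$ compact if $r=\infty$), so they are closed in the dual of $\mathcal R$. Thus, for every $r\geq1$,
\begin{equation}\label{fatou}
\eta_n\to\eta\text{ in }\M_*\text{ and }\|\eta_n\|_r\leq C\quad\Longrightarrow\quad\eta\in L^r(\G)\text{ and }\|\eta\|_r\leq C.
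\end{equation}

Finally we recall how interpolation norms are computed. Let $(E_0,E_1)$ be a compatible couple of Banach spaces and $D=E_0\cap E_1$. Write $\|\cdot\|_{[\alpha]}$ for the norm of $(E_0,E_1)_{[\alpha]}$, so that $\|\cdot\|_{[0]}$ and $\|\cdot\|_{[1]}$ are the norms of $E_0$ and $E_1$. Let $\St=\{z:0\leq\operatorname{Re}z\leq1\}$. For a Banach space $X$, let $A(X)$ be the space of bounded continuous functions $\St\to X$ that are holomorphic in the interior. For $f\in A(D)$ put
$$N(f)=\sup_{t\in\mathbb R}\max\{\|f(it)\|_{[0]},\|f(1+it)\|_{[1]}\}.$$
Call $f$ \emph{elementary} if it is a finite sum $\sum_j a_j(z)u_j$ with $a_j\in A(\mathbb C)$ and $u_j\in D$.

\begin{proposition}\label{stafney}
Let $0\leq\alpha\leq1$. Then $\|f(\alpha)\|_{[\alpha]}\leq N(f)$ for every $f\in A(D)$. For $u\in D$, the norm $\|u\|_{[\alpha]}$ is the infimum of $N(f)$ over elementary $f$ with $f(\alpha)=u$.
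\end{proposition}

The first assertion is the definition of the norm \cite[Section 4.1]{BL}, after multiplying $f$ by $e^{\varepsilon(z-\alpha)^2}$ and letting $\varepsilon\to0$. The second is Stafney's lemma \cite[Lemma 2.5]{Staf} when $0<\alpha<1$. For $\alpha=0$ or $1$, take $e^{-Kz}u$ or $e^{K(z-1)}u$ with $K$ large.

\section{YOUNG'S INEQUALITY}

We begin with the three vertices.

\begin{proposition}\label{vertices}
Let $\omega,\theta\in\I$. Then
$$\|\omega*\theta\|_1\leq\|\omega\|_1\|\theta\|_1,\qquad\|\omega*\theta\|_2\leq\|\omega\|_1\|\theta\|_2.$$
If $\theta$ is entire, then also $\|\omega*\theta\|_2\leq\|\omega\|_2\|\rho_{i/2}(\theta)\|_1$.
\end{proposition}

\begin{proof}
The first inequality holds because $\M_*$ is a Banach algebra. By \eqref{dual} we have $\xi(\omega*\theta)=\hat\Lambda(\lambda(\omega)\lambda(\theta))$, so \eqref{tomita} gives
\begin{equation}\label{leftright}
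\xi(\omega*\theta)=\lambda(\omega)\xi(\theta),\qquad
\xi(\omega*\theta)=\hat J\lambda(\rho_{i/2}(\theta))^*\hat J\xi(\omega),
\end{equation}
the latter for entire $\theta$. The other two inequalities follow since $\lambda$ is contractive.
\end{proof}

The next lemma fills in the triangle. It holds for any compatible couple $(E_0,E_1)$, with $D=E_0\cap E_1$.

\begin{lemma}\label{triangle}
Let $B_z:D\times D\to D$, $z\in\St$, be bilinear maps such that each function $z\mapsto B_z(u,v)$ lies in $A(D)$. Suppose that for all $u,v\in D$ and $t\in\mathbb R$,
\begin{gather*}
\|B_{it}(u,v)\|_{[0]}\leq\|u\|_{[0]}\|v\|_{[0]},\qquad
\|B_{it}(u,v)\|_{[1]}\leq\|u\|_{[0]}\|v\|_{[1]},\\
\|B_{1+it}(u,v)\|_{[1]}\leq\|u\|_{[1]}\|v\|_{[0]}.
\end{gather*}
If $\alpha,\beta\geq0$ and $\alpha+\beta\leq1$, then $\|B_\alpha(u,v)\|_{[\alpha+\beta]}\leq\|u\|_{[\alpha]}\|v\|_{[\beta]}$.
\end{lemma}

\begin{proof}
We may assume that $\gamma=\alpha+\beta>0$. Take elementary functions $f=\sum_j a_ju_j$ and $g=\sum_k b_kv_k$ with $f(\alpha)=u$ and $g(\beta)=v$. Put $C=N(f)N(g)$ and
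$$F(z,w)=B_z(f(z),g(w))=\sum_{j,k}a_j(z)b_k(w)B_z(u_j,v_k),\qquad z,w\in\St.$$
The hypotheses give, for all real $s$ and $t$,
$$\|F(is,it)\|_{[0]}\leq C,\qquad\|F(is,1+it)\|_{[1]}\leq C,\qquad\|F(1+is,it)\|_{[1]}\leq C.$$
For fixed real $t$, the function $z\mapsto F(z,1+it-z)$ lies in $A(D)$. By the last two bounds and the three lines theorem in $E_1$,
$$\|F(z,1+it-z)\|_{[1]}\leq C,\qquad z\in\St.$$
Now let $h(z)=F(\alpha z/\gamma,\beta z/\gamma)$, which also lies in $A(D)$. The first bound gives $\|h(it)\|_{[0]}\leq C$. The two arguments of $F$ in $h(1+it)$ add up to $1+it$, so $\|h(1+it)\|_{[1]}\leq C$. Therefore
$$\|B_\alpha(u,v)\|_{[\gamma]}=\|h(\gamma)\|_{[\gamma]}\leq N(h)\leq N(f)N(g).$$
Take the infimum over $f$ and $g$, using Proposition \ref{stafney}.
\end{proof}

\begin{theorem}\label{young}
Let $\G$ be a locally compact quantum group, and let $1\leq p,q,r\leq2$ satisfy $1+\frac1r=\frac1p+\frac1q$. If $\omega\in\I$ and $\theta\in\I\cap\D(\rho_{-i/p'})$, then $\omega*\rho_{-i/p'}(\theta)\in L^r(\G)$ and
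\begin{equation}\label{ineq}
\|\omega*\rho_{-i/p'}(\theta)\|_r\leq\|\omega\|_p\|\theta\|_q.
\end{equation}
This bilinear map has a unique continuous extension $L^p(\G)\times L^q(\G)\to L^r(\G)$, written $x*\rho_{-i/p'}(y)$, and
$$\|x*\rho_{-i/p'}(y)\|_r\leq\|x\|_p\|y\|_q.$$
\end{theorem}

\begin{proof}
Take $(E_0,E_1)=(\M_*,\cH)$, so that $D=\I$. Fix $n$, and for $\omega,\theta\in\I$ put
$$\theta_z=\rho_{-iz/2}(G_n\theta),\qquad B_z(\omega,\theta)=\omega*\theta_z.$$
The function $z\mapsto\theta_z$ lies in $A(\I)$, and left convolution by $\omega$ is bounded on $\I$. Hence $z\mapsto B_z(\omega,\theta)$ lies in $A(\I)$. Moreover
$$\|\theta_{it}\|_1\leq\|\theta\|_1,\qquad\|\theta_{it}\|_2\leq\|\theta\|_2,\qquad\rho_{i/2}(\theta_{1+it})=\theta_{it}.$$
So Proposition \ref{vertices} gives the three hypotheses of Lemma \ref{triangle}. Take $\alpha=2/p'$ and $\beta=2/q'$, so that $\alpha+\beta=2/r'\leq1$. By \eqref{Lp}, the lemma says that
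$$\|\omega*\rho_{-i/p'}(G_n\theta)\|_r\leq\|\omega\|_p\|\theta\|_q.$$
If $\theta\in\D(\rho_{-i/p'})$, then $\rho_{-i/p'}(G_n\theta)\to\rho_{-i/p'}(\theta)$ in $\M_*$, and \eqref{fatou} gives \eqref{ineq}. The elements $G_n\theta$ are dense in $\I$, and $\I$ is dense in $L^p(\G)$ and $L^q(\G)$. This gives the extension.
\end{proof}

\begin{remark}
In \cite{LWW}, the element $x*\rho_{-i/p'}(y)$ is defined as the limit of $\omega_k*\rho_{-i/p'}(\theta_k)$, where $\omega_k,\theta_k\in\I$ tend to $x$ in $L^p(\G)$ and to $y$ in $L^q(\G)$, and the $\theta_k$ are entire. By \eqref{ineq}, this is the extension in Theorem \ref{young}.
\end{remark}

\section{QUANTUM GROUPS WITH TRIVIAL SCALING GROUP}

In this section $\tau$ is trivial. The antipode is then $R$. Hence $\omega^\sharp(x)=\overline{\omega(R(x)^*)}$ defines a conjugate-linear isometry of $\M_*$ with $\lambda(\omega^\sharp)=\lambda(\omega)^*$ \cite[Proposition 2.4]{KV03}. Since $R(\delta^{it})=\delta^{-it}$, it commutes with $\rho_t$ for real $t$. Thus, if $\theta$ is entire, so is $\theta^\sharp$, and $\rho_z(\theta^\sharp)=\rho_{\bar z}(\theta)^\sharp$.

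We apply Lemma \ref{triangle} to the couple $(\M_*,\M)$. The two new vertices come from formulas which appear in \cite[Propositions 3.9 and 3.11]{LWW}. We derive them by taking adjoints in \eqref{leftright}.

\begin{proposition}\label{formulas}
Let $x,y\in\cL$ and $\omega,\theta\in\M_*$, with $\theta$ entire. Then the following identities hold in $\cL$:
\begin{align}
\omega*y&=(\omega R\otimes\iota)\Delta(y),\label{f1}\\
x*\rho_{-i}(\theta)&=(\iota\otimes\theta R)\Delta(x),\label{f2}\\
\rho_t(y)&=y\delta^{-it},\qquad\rho_z(G_ny)=y\delta^{-iz}e_n,\label{f3}
\end{align}
where $t\in\mathbb R$, $z\in\mathbb C$ and $e_n=\exp(-(\log\delta)^2/4n^2)$.
\end{proposition}

\begin{proof}
Suppose that $\eta\in\I$ and $u\in\M$ satisfy
\begin{equation}\label{test}
\langle\xi(\zeta),\xi(\eta)\rangle=\zeta(u^*)\qquad\text{for all }\zeta\in\I.
\end{equation}
Taking $\zeta=v\varphi$ with $v\in\cL$ gives $\eta(v^*)=\overline{(v\varphi)(u^*)}$. By \eqref{embed}, $\eta$ and $u$ are then the same element of $\M_*\cap\M=\cL$. So it is enough to check \eqref{test} for each identity.

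The first formula in \eqref{leftright} holds, with the same proof, for any $\omega\in\M_*$. It gives
$$\langle\xi(\zeta),\xi(\omega*y)\rangle=\langle\lambda(\omega^\sharp)\xi(\zeta),\Lambda(y)\rangle=(\omega^\sharp*\zeta)(y^*),$$
which is \eqref{test} for \eqref{f1}.

By \cite[Proposition 8.11]{KV}, right convolution by any entire functional maps $\I$ into $\I$. So the second formula in \eqref{leftright} holds for all entire functionals. With $b=\lambda(\rho_{-i/2}(\theta))$ it gives
$$\xi(x*\rho_{-i}(\theta))=\hat Jb^*\hat J\Lambda(x),\qquad\xi(\zeta*\theta^\sharp)=\hat Jb\hat J\xi(\zeta).$$
Hence $\langle\xi(\zeta),\xi(x*\rho_{-i}(\theta))\rangle=(\zeta*\theta^\sharp)(x^*)$, which is \eqref{test} for \eqref{f2}.

Finally,
$$\langle\xi(\zeta),\xi(\rho_t(y))\rangle=\langle\xi(\rho_{-t}(\zeta)),\Lambda(y)\rangle=\zeta((y\delta^{-it})^*).$$
This proves the first identity in \eqref{f3}. Integrating it against the kernel in \eqref{gauss} proves the second.
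\end{proof}

The right sides of \eqref{f1} and \eqref{f2} make sense for all $x,y\in\M$ and $\omega,\theta\in\M_*$. They serve as the definition of the convolution when $(p,q)$ is $(1,\infty)$ or $(\infty,1)$.

\begin{theorem}\label{youngtriv}
Let $\G$ have trivial scaling group, and let $1\leq p,q,r\leq\infty$ satisfy $1+\frac1r=\frac1p+\frac1q$. For all $x\in L^p(\G)$ and $y\in L^q(\G)$,
$$\|x*\rho_{-i/p'}(y)\|_r\leq\|x\|_p\|y\|_q.$$
For finite $p$ and $q$, the convolution is the unique continuous extension of the one on $\cL\times(\cL\cap\D(\rho_{-i/p'}))$.
\end{theorem}

\begin{proof}
If $p$ or $q$ is infinite, the inequality is immediate from \eqref{f1} and \eqref{f2}. Assume that both are finite. Take $(E_0,E_1)=(\M_*,\M)$, so that $D=\cL$. Fix $n$, and for $x,y\in\cL$ put
$$y_z=\rho_{-iz}(G_ny)=y\delta^{-z}e_n,\qquad B_z(x,y)=x*y_z.$$
We have $z\mapsto\delta^{-z}e_n$ in $A(\M)$, so $z\mapsto y_z$ lies in $A(\cL)$. By \eqref{f1}, so does $z\mapsto B_z(x,y)$. Moreover
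$$\|y_{it}\|_1\leq\|y\|_1,\qquad\|y_{it}\|_\infty\leq\|y\|_\infty,\qquad y_{1+it}=\rho_{-i}(y_{it}).$$
So the three hypotheses of Lemma \ref{triangle} follow from the Banach algebra inequality, \eqref{f1} and \eqref{f2}. With $\alpha=1/p'$ and $\beta=1/q'$ the lemma gives
$$\|x*\rho_{-i/p'}(G_ny)\|_r\leq\|x\|_p\|y\|_q.$$
When $y\in\D(\rho_{-i/p'})$, we remove $G_n$ by \eqref{fatou} as before.

It remains to see that such $y$ are dense in $L^q(\G)$. For $y\in\cL$, the difference $G_ny-y$ tends to $0$ in $L^1(\G)$ and is bounded in $L^\infty(\G)$. Since $\|u\|_q\leq\|u\|_1^{1/q}\|u\|_\infty^{1/q'}$ on $\cL$, it tends to $0$ in $L^q(\G)$. The density of $\cL$ completes the proof.
\end{proof}

\begin{remark}
By \eqref{f3}, the twist $\rho_{-i/p'}(y)$ is $y\delta^{-1/p'}$. It disappears when $\varphi=\psi$, since then $\delta=1$. Thus Theorem \ref{youngtriv} contains both cases of \cite[Theorem 3.13]{LWW}.
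\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{Cal} A. P. Calder\'on, Intermediate spaces and interpolation, the complex method, \emph{Studia Math.} 24 (1964), 113--190.

\bibitem{Cas} M. Caspers, The $L^p$-Fourier transform on locally compact quantum groups, \emph{J. Operator Theory} 69 (2013), 161--193.

\bibitem{Cooney} T. Cooney, A Hausdorff-Young inequality for locally compact quantum groups, \emph{Internat. J. Math.} 21 (2010), 1619--1632.

\bibitem{Izumi} H. Izumi, Constructions of non-commutative $L^p$-spaces with a complex parameter arising from modular actions, \emph{Internat. J. Math.} 8 (1997), 1029--1066.

\bibitem{JLW} C. Jiang, Z. Liu and J. Wu, Noncommutative uncertainty principles, \emph{J. Funct. Anal.} 270 (2016), 264--311.

\bibitem{KlRu} A. Klein and B. Russo, Sharp inequalities for Weyl operators and Heisenberg groups, \emph{Math. Ann.} 235 (1978), 175--194.

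\bibitem{KV} J. Kustermans and S. Vaes, Locally compact quantum groups, \emph{Ann. Sci. \'Ecole Norm. Sup.} 33 (2000), 837--934.

\bibitem{KV03} J. Kustermans and S. Vaes, Locally compact quantum groups in the von Neumann algebraic setting, \emph{Math. Scand.} 92 (2003), 68--92.

\bibitem{LWW} Z. Liu, S. Wang and J. Wu, Young's inequality for locally compact quantum groups, \emph{J. Operator Theory} 77 (2017), 109--131; arXiv:1611.04630.

\bibitem{Staf} J. D. Stafney, The spectrum of an operator on an interpolation space, \emph{Trans. Amer. Math. Soc.} 144 (1969), 333--349.

\bibitem{Stein} E. M. Stein, Interpolation of linear operators, \emph{Trans. Amer. Math. Soc.} 83 (1956), 482--492.

\bibitem{STTZ} F. Sukochev, R. Tastankul, K. Tulenov and D. Zanin, Convolution on quantum tori I: Sharp Young inequalities and endpoint Sobolev embeddings, arXiv:2611.16350.

\bibitem{Tak} M. Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.

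\bibitem{Thorin} G. O. Thorin, Convexity theorems generalizing those of M. Riesz and Hadamard with some applications, \emph{Comm. S\'em. Math. Univ. Lund} 9 (1948), 1--58.

\bibitem{WY} J. Wu and F. Yang, Scaling Fourier inequalities for locally compact quantum groups, arXiv:2611.19855.

\bibitem{Young} W. H. Young, On the multiplication of successions of Fourier constants, \emph{Proc. Roy. Soc. London Ser. A} 87 (1912), 331--339.

\end{thebibliography}

\end{document}
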